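\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\E{{\mathcal E}}
\def\ST{{\mathcal S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exponential bases for partitions of intervals\\ by factoring the sine function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pfander, Revay and Walnut proved that for positive numbers $b_1,\dots,b_n$ with sum $1$, the
integers can be partitioned into sets $\Lambda_1,\dots,\Lambda_n$ so that the exponentials with
frequencies in any union $\bigcup_{j\in J}\Lambda_j$ form a Riesz basis on every interval of length
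$\sum_{j\in J}b_j$. We give a short, self-contained proof in which the sets are given by an explicit
formula. It factors $\sin\pi z$ into functions of sine type, and it uses neither Avdonin's theorem
nor equidistribution. For countably many lengths, the same argument gives a partition of $\Z$ that
works for all finite and all cofinite $J$.
\end{abstract}

\section{Introduction and main results}

For $\Lambda\subseteq\R$ let $\E(\Lambda)=\{e^{2\pi i\lambda(\cdot)}\}_{\lambda\in\Lambda}$. When the
frequencies of the Fourier basis $\E(\Z)$ of $L^2[0,1]$ are sorted by parity, each half is an orthogonal
basis on an interval of length $1/2$. In terms of entire functions, this splitting is the identity
\[
\sin\pi z=2\,\sin\frac{\pi z}{2}\,\cos\frac{\pi z}{2},
\]
in which each factor receives half of the zeros and half of the exponential type. We show that the
zeros and the type of $\sin \pi z$ can be shared out in any prescribed proportions. This gives a
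short proof of the main result of Pfander, Revay and Walnut \cite[Theorem~2]{PRW}.

\begin{theorem}\label{thm:main}
Let $b_1,\dots,b_n$ be positive numbers with sum $1$. Then $\Z$ has a partition
$\Lambda_1,\dots,\Lambda_n$ such that, for every nonempty $J\subseteq\{1,\dots,n\}$ and every
interval $I$ with $|I|=\sum_{j\in J}b_j$, the system $\E\big(\bigcup_{j\in J}\Lambda_j\big)$ is a
Riesz basis for $L^2(I)$.
\end{theorem}

The countable version of this result takes one further paragraph to prove.

\begin{theorem}\label{thm:countable}
Let $b_1,b_2,\dots$ be positive numbers with sum $1$. Then $\Z$ has a partition
$\Lambda_1,\Lambda_2,\dots$ such that, for every nonempty $J\subseteq\N$ that is finite or has finite
complement, and every interval $I$ with $|I|=\sum_{j\in J}b_j$, the system
$\E\big(\bigcup_{j\in J}\Lambda_j\big)$ is a Riesz basis for $L^2(I)$.
\end{theorem}

Theorem~\ref{thm:countable} strengthens \cite[Theorem~3]{PRW}, where a bound on $|J|$ has to be fixed
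before the sets are chosen, and where the sets are not asserted to cover $\Z$.

The obstacle in both theorems is that the Riesz basis property does not pass to disjoint unions of
frequency sets. We therefore work with a stronger property that does, namely being the zero set of a
function of sine type. After a review of earlier work in Section~\ref{sec:related}, we show in
Section~\ref{sec:tools} that such sets of integers can be joined and subtracted, and that they give
Riesz bases. Section~\ref{sec:two} provides one such set of each density, which is the case $n=2$.
In Section~\ref{sec:proof} we divide $\Z$ into so many residue classes that no class needs to be cut
more than once, and both theorems follow. Section~\ref{sec:sampling} restates the outcome for
bandlimited functions.

Beyond elementary Fourier and complex analysis, the proofs use only the Paley--Wiener theorem and the
bounded inverse theorem.

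\section{Related work}\label{sec:related}

The results in this section are quoted for comparison and attribution. None of them is assumed later.

Seip \cite{S95} showed that every interval of length less than $1$ has a Riesz basis of exponentials with
integer frequencies. Lyubarskii and Seip \cite{LS01} split an arbitrary exponential Riesz basis on an
interval into Riesz bases for two complementary subintervals. For examples showing that unions and
differences of frequency sets of Riesz bases can fail to give Riesz bases, see \cite{PRW,Lee}.

The proof of Theorem~\ref{thm:main} in \cite{PRW} rests on Avdonin's theorem \cite{A74}, on
Beatty--Fraenkel sequences and on Weyl's equidistribution theorem. It distinguishes one irrational and
two rational cases, and removes one interval at a time. A rearrangement argument restores Avdonin's
condition after each step, and a further argument establishes the condition for unions. The present
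proof has no arithmetic cases, no iteration and no rearrangement, and it treats unions by multiplying
functions. The place of Avdonin's theorem is taken by the following earlier criterion of Levin and
Golovin, see \cite[Lectures 22 and 23]{Lev96} or \cite[Chapter 4]{Y01}.

\begin{theorem}\label{thm:LG}
Let $b>0$ and let $F$ be a function of sine type $\pi b$, that is, an entire function of exponential
type such that $|F(x+iy)|e^{-\pi b|y|}$ lies between two positive constants for large $|y|$. If the zeros
of $F$ are simple and form a separated set $\Lambda\subseteq\R$, then $\E(\Lambda)$ is a Riesz basis for
$L^2[-b/2,b/2]$.
\end{theorem}

We need this criterion only for integer zeros. That case has a very short proof, which we include as
Theorem~\ref{thm:basis}.

Two further ideas are borrowed. The first is that a bounded displacement of the zeros preserves sine
type if the displacements cancel well enough. This idea is present in \cite{A74}, and Levin and
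Ostrovskii \cite{LO79} characterized the admissible displacements. We produce the cancellation by
rounding partial sums and then taking differences, a device known in signal processing as first order
sigma-delta quantization, see \cite{DD03}.

The second is to build a frequency set separately in the residue classes modulo a large integer, as
Kozma and Nitzan \cite{KN15} did for finite unions of intervals. The construction closest to ours is that
of Caragea and Lee \cite{CL22}, whose sets consist of several full classes modulo a prime and a part of
one more class. Using Chebotar\"ev's theorem and equidistribution along the primes, they proved the
following.

\begin{theorem}
Let $I_1,\dots,I_n\subseteq(0,1)$ be disjoint intervals whose $2n$ endpoints, together with $1$, are
linearly independent over $\mathbb Q$. Then there are disjoint sets
$\Lambda_1,\dots,\Lambda_n\subseteq\Z$ such that $\E\big(\bigcup_{j\in J}\Lambda_j\big)$ is a Riesz basis
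for $L^2\big(\bigcup_{j\in J}I_j\big)$ for every nonempty $J\subseteq\{1,\dots,n\}$.
\end{theorem}

Here the domains are unions of separated intervals. Like \cite{PRW}, we consider only single intervals,
but impose no condition on their lengths.

\section{Two basic tools}\label{sec:tools}

Recall that $\E(\Lambda)$ is a \emph{Riesz basis} for $L^2(I)$ if
$\{c_\lambda\}\mapsto\sum_\lambda c_\lambda e^{2\pi i\lambda(\cdot)}$ is a bounded operator from
$\ell^2(\Lambda)$ onto $L^2(I)$ with bounded inverse. Translating $I$ multiplies each exponential by a
constant of modulus $1$, so only the length of $I$ matters.

Throughout, $y$ is the imaginary part of $z\in\C$, and
\[
\Omega_\eta=\{z\in\C:\ \dist(z,\Z)\ge\eta\},\qquad \eta>0 .
\]
We write $u\asymp v$ on a set if $u/v$ lies between two positive constants on that set.

\subsection{Sine-type sets}

\begin{definition}\label{def:sine}
Let $\Lambda\subseteq\Z$ and $b\in\R$. We call $\Lambda$ a \emph{sine-type set of density $b$}, and
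write $\Lambda\in\ST(b)$, if there is an entire function $F$ with a simple zero at each point of
$\Lambda$ and no other zeros such that, for every $\eta>0$,
\begin{equation}\label{eqn:sine}
|F(z)|\asymp e^{\pi b|y|}\quad\text{on }\Omega_\eta .
\end{equation}
The constants may depend on $\eta$.
\end{definition}

The function $F=1$ shows that $\emptyset\in\ST(0)$. Since
$|\sin\pi (x+iy)|^2=\sin^2\pi x+\sinh^2\pi y$, the function $\sin\pi z$ shows that $\Z\in\ST(1)$.

\begin{lemma}\label{lem:rules}
Let $A\in\ST(a)$ and $B\in\ST(b)$.
\begin{itemize}
\item[{\rm (a)}] If $A\cap B=\emptyset$, then $A\cup B\in\ST(a+b)$.
\item[{\rm (b)}] If $B\subseteq A$, then $A\setminus B\in\ST(a-b)$.
\item[{\rm (c)}] If $N\in\N$ and $r\in\Z$, then $NA+r\in\ST(a/N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F_A$ and $F_B$ be functions for $A$ and $B$ as in Definition~\ref{def:sine}. Take $F_AF_B$ in (a),
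the entire function $F_A/F_B$ in (b), and $F_A((z-r)/N)$ in (c). For (c), note that $z\in\Omega_\eta$
implies $(z-r)/N\in\Omega_{\eta/N}$.
\end{proof}

\subsection{The Levin--Golovin criterion for integer frequencies}

For $b>0$ let $PW_b$ be the space of entire functions
\[
\widehat\varphi(z)=\int_{-b/2}^{b/2}\varphi(t)\,e^{-2\pi izt}\,dt,\qquad \varphi\in L^2[-b/2,b/2].
\]
The Paley--Wiener theorem \cite[Theorem~19.3]{R87} says that an entire function belongs to $PW_b$ if it is
$O(e^{\pi b|z|})$ on $\C$ and square integrable on $\R$. We use it in the following form: for entire $f$,
\begin{equation}\label{eqn:PW}
f\in PW_b\quad\Longleftrightarrow\quad
f(z)=O(e^{\pi b|y|})\ \text{ on }\Omega_{1/4}\quad\text{and}\quad f(\cdot+i)\in L^2(\R).
\end{equation}
The forward implication follows from the Cauchy--Schwarz inequality and Plancherel's formula. Conversely,
the maximum principle on the discs $|z-k|\le1/4$, $k\in\Z$, extends the growth bound to all of $\C$. Hence
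$f(\cdot+i)=\widehat\psi$ for some $\psi\in L^2[-b/2,b/2]$, and $f=\widehat\varphi$ with
$\varphi(t)=e^{-2\pi t}\psi(t)$.

\begin{theorem}\label{thm:basis}
If $\Lambda\in\ST(b)$ and $0<b\le1$, then $\E(\Lambda)$ is a Riesz basis for $L^2(I)$ whenever $I$ is an
interval of length $b$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rules}(b), $\Z\setminus\Lambda\in\ST(1-b)$. Let $G$ be a function for this set as in
Definition~\ref{def:sine}. On $\Omega_{1/4}$, which contains the line $\R+i$, we have
$|G(z)|\asymp e^{\pi(1-b)|y|}$. Thus \eqref{eqn:PW} shows that an entire function $f$ lies in $PW_b$ if and
only if $fG$ lies in $PW_1$. As the zeros of $G$ are simple, $f\mapsto fG$ is a bijection from $PW_b$ onto
\[
\{g\in PW_1:\ g=0\text{ on }\Z\setminus\Lambda\}.
\]
Since $\E(\Z)$ is an orthonormal basis for $L^2[-1/2,1/2]$, restriction to $\Lambda$ is a bijection from this
space onto $\ell^2(\Lambda)$. Hence $f\mapsto\{f(\lambda)G(\lambda)\}_{\lambda\in\Lambda}$ is a bijection from
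$PW_b$ onto $\ell^2(\Lambda)$.

The maximum principle, applied to $G$ and $1/G$ on the discs $|z-\lambda|\le1/4$, gives $|G|\asymp1$ on
$\Lambda$. Therefore
\[
T\colon L^2[-b/2,b/2]\to\ell^2(\Lambda),\qquad T\varphi=\{\widehat\varphi(\lambda)\}_{\lambda\in\Lambda},
\]
is a bijection as well. It is bounded by Bessel's inequality, so it has a bounded inverse. The same is then
true of its adjoint $\{c_\lambda\}\mapsto\sum_\lambda c_\lambda e^{2\pi i\lambda(\cdot)}$.
\end{proof}

\section{Splitting the integers into two sets}\label{sec:two}

Put $\Gamma_0=\emptyset$ and
\begin{equation}\label{eqn:Gamma}
\Gamma_\beta=\Big\{\Big\lfloor\frac{k(k+1)}{2\beta}\Big\rfloor-\Big\lfloor\frac{k(k-1)}{2\beta}\Big\rfloor:\
k\in\Z\Big\},\qquad 0<\beta\le\tfrac12 .
\end{equation}
For $\frac12<\beta<1$ put $\Gamma_\beta=\Z\setminus\Gamma_{1-\beta}$. Without the integer parts,
\eqref{eqn:Gamma} would be the lattice $\Z/\beta$, which is the zero set of $\sin\pi\beta z$. The formula moves
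this lattice into $\Z$ in such a way that the errors telescope.

\begin{theorem}\label{thm:two}
For every $0\le\beta<1$ we have $\Gamma_\beta\in\ST(\beta)$.
\end{theorem}

\begin{proof}
The case $\beta=0$ is clear, and by Lemma~\ref{lem:rules}(b) we may assume that $0<\beta\le1/2$. Let
$h=1/\beta$, and let $s_k\in[0,1)$ be the fractional part of $hk(k+1)/2$. The integer with index $k$ in
\eqref{eqn:Gamma} is
\[
\gamma_k=kh-(s_k-s_{k-1}).
\]
Thus $|\gamma_k-kh|<1$, and the $\gamma_k$ are distinct because $h\ge2$. With $u_k=1/(z-kh)$ and
$w_k=(s_k-s_{k-1})u_k$, define
\[
F(z)=\sin(\pi\beta z)\prod_{k\in\Z}\frac{z-\gamma_k}{z-kh}=\sin(\pi\beta z)\prod_{k\in\Z}(1+w_k).
\]
Since $u_k-u_{k+1}=-hu_ku_{k+1}$, summation by parts gives
\begin{equation}\label{eqn:abel}
\sum_{k=p}^{q}w_k=s_qu_q-s_{p-1}u_p-h\sum_{k=p}^{q-1}s_ku_ku_{k+1}.
\end{equation}
On any bounded set, $u_k=O(1/|k|)$ for large $|k|$. So the tails of $\sum w_k$ and $\sum|w_k|^2$, and hence
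those of $\sum\log(1+w_k)$, tend to zero uniformly there. The denominators $z-kh$ cancel the zeros of the sine.
Consequently $F$ is entire, with simple zeros at the $\gamma_k$ and no other zeros.

To verify \eqref{eqn:sine}, fix $0<\eta<1$ and consider first
\[
W=\{z\in\C:\ \dist(z,\Z\cup h\Z)\ge\eta\}.
\]
On $W$ we have $|z-kh|\le|z-\gamma_k|+1\le\frac2\eta|z-\gamma_k|$, that is, $|1+w_k|\ge\eta/2$. It follows that
\[
\big|\log|1+w_k|-\operatorname{Re}w_k\big|\le C_\eta|w_k|^2 .
\]
Indeed, this is Taylor's formula if $|w_k|\le1/2$, and otherwise it follows from
$\log(\eta/2)\le\log|1+w_k|\le|w_k|$. We also have $|w_k|\le|u_k|$, while \eqref{eqn:abel} and the
Cauchy--Schwarz inequality give $|\sum_k w_k|\le h\sum_k|u_k|^2$. Hence, on $W$,
\[
\Big|\sum_{k\in\Z}\log|1+w_k|\Big|\le(h+C_\eta)\sum_{k\in\Z}\frac1{|z-kh|^2}
\le(h+C_\eta)\Big(\frac2{\eta^2}+\sum_{m=1}^\infty\frac2{m^2h^2}\Big).
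\]
The right-hand side is a constant, so $|F(z)|\asymp|\sin\pi\beta z|\asymp e^{\pi\beta|y|}$ on $W$.

A point $z\in\Omega_{3\eta}\setminus W$ lies in a closed disc of radius $\eta$ about some $kh$. This disc is
contained in $\Omega_\eta$, so it contains no zero of $F$, and its boundary is contained in $W$. The maximum
principle for $F$ and $1/F$ gives $|F(z)|\asymp1\asymp e^{\pi\beta|y|}$, with constants independent of $k$.
Thus $|F(z)|\asymp e^{\pi\beta|y|}$ on all of $\Omega_{3\eta}$. Since $\eta$ can be arbitrarily small, the
theorem follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:countable}}\label{sec:proof}

For both theorems it suffices to find a partition of $\Z$ into sets $\Lambda_j\in\ST(b_j)$. Indeed, we then have
\begin{equation}\label{eqn:union}
\bigcup_{j\in J}\Lambda_j\in\ST\Big(\sum_{j\in J}b_j\Big)
\end{equation}
for finite $J$ by Lemma~\ref{lem:rules}(a), and for cofinite $J$ by taking complements and using
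Lemma~\ref{lem:rules}(b). Theorem~\ref{thm:basis} then gives the Riesz bases. In what follows, $a_0=0$ and
$a_j=b_1+\dots+b_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $N\in\N$ with $Nb_j\ge1$ for all $j$, and write $Na_j=r_j+\beta_j$ with $r_j\in\Z$ and $0\le\beta_j<1$.
Then $0=r_0<r_1<\dots<r_n=N$ and $\beta_0=\beta_n=0$. For $0\le j\le n$ set
\[
A_j=(N\Gamma_{\beta_j}+r_j)\ \cup\bigcup_{0\le r<r_j}(N\Z+r).
\]
This union is disjoint, so by Theorem~\ref{thm:two} and Lemma~\ref{lem:rules}, $A_j$ is a sine-type set of
density $(\beta_j+r_j)/N=a_j$. The set $A_{j-1}$ lies in the residue classes $0,\dots,r_{j-1}$ modulo $N$, and all of
these are contained in $A_j$. Hence
\[
\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_n=\Z .
\]
The sets $\Lambda_j=A_j\setminus A_{j-1}$ therefore partition $\Z$, and $\Lambda_j\in\ST(b_j)$ by
Lemma~\ref{lem:rules}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
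For $m\ge1$, the solutions of $3k+1\equiv2^{m-1}\pmod{2^m}$ form a residue class $P_m$ modulo $2^m$. These
classes partition $\Z$, because the nonzero integer $3k+1$ is an odd multiple of exactly one power of $2$.
Let $b_{j,m}$ be the length of
\[
[a_{j-1},a_j)\cap[1-2^{1-m},\,1-2^{-m}).
\]
Then $\sum_jb_{j,m}=2^{-m}$ and $\sum_mb_{j,m}=b_j$. Each of these sums has only finitely many nonzero terms,
since $a_j\to1$ and $a_j<1$. For fixed $m$, apply the preceding construction to the nonzero numbers among the
$2^mb_{j,m}$, and carry the resulting partition of $\Z$ over to $P_m$ by Lemma~\ref{lem:rules}(c). This
partitions $P_m$ into sets $\Lambda_{j,m}\in\ST(b_{j,m})$, where $\Lambda_{j,m}=\emptyset$ if $b_{j,m}=0$.
The sets $\Lambda_j=\bigcup_m\Lambda_{j,m}$ partition $\Z$. Each is a finite disjoint union, so
$\Lambda_j\in\ST(b_j)$ by Lemma~\ref{lem:rules}(a).
\end{proof}

\begin{remark}{\rm
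For the cut points $a_1=1/5$ and $a_2=1/\sqrt2$, which serve as an illustration in \cite{PRW}, we may take $N=5$.
With $\Gamma=\Gamma_{4-5/\sqrt2}=\{0,\pm2,\pm4,\pm6,\pm9,\pm11,\pm13,\dots\}$, the partition is
\[
\Lambda_1=5\Z,\qquad
\Lambda_2=(5\Z+1)\cup(5\Z+2)\cup\big(5(\Z\setminus\Gamma)+3\big),\qquad
\Lambda_3=(5\Gamma+3)\cup(5\Z+4).
\]
}\end{remark}

\section{Consequences for sampling theory}\label{sec:sampling}

A set $\Lambda\subseteq\R$ is a \emph{set of sampling} for $PW_a$ if the norms $\|f|_\Lambda\|_{\ell^2}$ and
$\|f\|_{L^2(\R)}$ are equivalent on $PW_a$. It is a \emph{set of interpolation} if every sequence in
$\ell^2(\Lambda)$ is the restriction of a function in $PW_a$.

\begin{corollary}
Let the sets $\Lambda_j$ and $J$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:countable}, and let
$b=\sum_{j\in J}b_j$. Then $\Lambda=\bigcup_{j\in J}\Lambda_j$ is a set of sampling for $PW_a$ if $0<a\le b$, and a
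set of interpolation for $PW_a$ if $a\ge b$.
\end{corollary}

\begin{proof}
By \eqref{eqn:union}, the operator $T$ in the proof of Theorem~\ref{thm:basis} is an isomorphism. With
Plancherel's formula, this gives both claims for $a=b$. The other cases follow because $PW_a$ increases with $a$.
\end{proof}

\end{document}
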